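# STRONG NON-AMENABILITY OF SCHREIER GRAPHS IMPLIES QUASICONVEXITY IN RANDOM KAZHDAN GROUPS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that in the hyperbolic Kazhdan groups given by a version of Żuk's permutation model, every finitely generated subgroup with a sufficiently non-amenable Schreier graph is quasiconvex. In particular, for every $\epsilon>0$ there is a hyperbolic group $G$ with property (T) in which every finitely generated non-quasiconvex subgroup has limit set of Hausdorff dimension at least $(1-\epsilon)\dim\partial G$.

## 1. INTRODUCTION

Let $G$ be a group with a generating set $A$ of $n$ elements, and let $H\le G$. The *Schreier graph* $\Gamma(G,H,A)$ has the cosets $Hg$ as vertices, with an edge from $Hg$ to $Hga$ for each $a\in A$. Its non-amenability is measured by the spectral radius $\rho$ of the simple random walk, or by the normalized Cheeger constant $\iota$ (see Section 2). Both lie in $[0,1]$. The graph is non-amenable if $\rho<1$, or equivalently if $\iota>0$.

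I. Kapovich [13] proved that $\Gamma(G,H,A)$ is non-amenable whenever $H$ is a quasiconvex subgroup of infinite index in a non-elementary hyperbolic group $G$. This paper is about the converse.

The converse holds for finitely generated subgroups of closed hyperbolic 3-manifold groups. There, by the tameness theorem and Canary's covering theorem [6], such a subgroup is either quasiconvex or a virtual fiber. For groups with Kazhdan's property (T), however, all infinite Schreier graphs are non-amenable. This led Kapovich to ask whether hyperbolic Kazhdan groups can have finitely generated non-quasiconvex subgroups at all. Y. Ollivier and D. Wise [17] showed that they can, by a version of the Rips construction.

We show that a quantitative converse nevertheless holds for random Kazhdan groups. We use the following version of the permutation model of A. Żuk [21].

**Definition 1.1.** For permutations $\sigma_1,\dots,\sigma_d,\tau_1,\dots,\tau_d$ of $\{1,\dots,n\}$, let $\Sigma$ be the graph on $\{1,\dots,n\}$ with an edge from $i$ to $\sigma_j(i)$ and an edge from $i$ to $\tau_j(i)$ for all $i,j$. Choose the permutations uniformly among those for which $\Sigma$ has girth at least $200$. Put $A=\{x_1,\dots,x_n\}$ and
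$$G(n,d)=\langle x_1,\dots,x_n \mid x_i\,x_{\sigma_j(i)}\,x_{\tau_j(i)},\ \ 1\le i\le n,\ 1\le j\le d\rangle .$$
A statement holds *with high probability* if its probability tends to $1$ as $n\to\infty$ with $d$ fixed.

The girth condition holds for a proportion of all tuples of permutations that tends to a positive limit (see Section 7). We write $\lambda_H$ for the exponential growth rate of $H$ in the word metric of $G$. We prove:

**Theorem 1.2.** *Let $d\ge 25$ and $\eta=d^{-1605}$. With high probability $G=G(n,d)$ is a torsion-free non-elementary hyperbolic group with property (T), its Cayley graph has spectral radius at most $\sqrt{8d/n}$, and the following holds.*

*Let $H\le G$ be any finitely generated subgroup satisfying at least one of the conditions*

1. $\iota(\Gamma(G,H,A))\ge 1-\eta$;
2. $\rho(\Gamma(G,H,A))\le\eta$;
3. $\lambda_H\le\eta\,\lambda_G$.

*Then $H$ is quasiconvex in $G$. Moreover, $\chi(H)<0$ unless $H$ is cyclic.*

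We have not tried to optimize the exponent. What matters is that $\eta$ does not depend on $n$, while the spectral radius of $G$ tends to $0$ and $\lambda_G$ tends to infinity. There is no restriction on the number or the lengths of the generators of $H$.

Together with Żuk's spectral estimate, the theorem confines the non-quasiconvex subgroups to a window that is independent of $n$.

**Corollary 1.3.** *Let $d\ge25$. With high probability, every finitely generated non-quasiconvex subgroup $H$ of $G=G(n,d)$ satisfies*
$$d^{-1605}<\rho(\Gamma(G,H,A))\le\frac{2}{\sqrt d-2}.$$
*In particular, a finitely generated subgroup whose Schreier graph has the same spectral radius as the Cayley graph of $G$ is quasiconvex.*

C. Bishop and P. Jones [3] proved that the limit set of a finitely generated, geometrically infinite Kleinian group has full Hausdorff dimension. We obtain an asymptotic form of their theorem for Kazhdan groups. Below, $\Lambda H$ is the limit set of $H$, and $\dim$ is Hausdorff dimension in a visual metric on the boundary of the Cayley graph.

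**Corollary 1.4.** *Let $d\ge25$. With high probability, every finitely generated non-quasiconvex subgroup $H$ of $G=G(n,d)$ satisfies*
$$\dim\Lambda H\ \ge\ \Big(1-\frac{1605\log d}{\log 2n}\Big)\dim\partial G .$$
*The same inequality holds for every nontrivial finitely generated subgroup with finite abelianization, and so for every nontrivial Kazhdan subgroup.*

These results fall short of deciding whether an infinite hyperbolic Kazhdan group can be locally quasiconvex. We do not know whether $G(n,d)$ has any finitely generated non-quasiconvex subgroup.

The closest earlier work consists of criteria for coherence and local quasiconvexity of 2-complexes. These include the perimeter method of J. McCammond and Wise [16], Wise's sectional curvature [20, 15], and the negative immersions of L. Louder and H. Wilton [14]. From them and from Stallings [19] we take the general plan: enlarge an immersion by adding cells and folding, and show by a count that the process stops.

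Those criteria do not apply to our groups. The presentation complex of $G(n,d)$ has positive Euler characteristic, and an immersed complex may have many vertices of large positive curvature. The new point is that such vertices can be tolerated unless they are densely joined to one another, and that this obstruction is visible in the Schreier graph. For results in the direction of Kapovich's theorem, which bound growth rates from above, see [9] for quasiconvex subgroups and [8] for Kazhdan groups.

The main step is deterministic. For a finite graph $B$, write $v(B)$ and $e(B)$ for its numbers of vertices and edges, and $b_1(B)$ for its first Betti number. Call a graph *$m$-sparse* if each of its subgraphs $B$ with $e(B)\le m$ satisfies $b_1(B)\le e(B)/50$. Call $H\le G$ *$k$-dense* if $\Gamma(G,H,A)$ has a nonempty finite subgraph in which all degrees exceed $k$. Triangular presentations and their links are defined in Section 3.

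**Theorem 1.5.** *Let $G$ have a triangular presentation on $n$ generators whose link has degrees at most $D$ and is $m$-sparse, where $D\ge1$ and $m\ge1000$ are integers. Put $k=m/(1000D)$. Let $H\le G$ be generated by words of total length $s\ge1$, and suppose that $H$ is not $k$-dense.*

*Then $H$ is the fundamental group of a finite complex that has at most $(190+2300\,nD/m)\,s$ triangles and maps to the presentation complex by a local isometry. In particular $H$ is quasiconvex. Moreover, $\chi(H)<0$ unless $H$ is cyclic.*

## 2. Non-amenability and growth

Graphs may have loops and multiple edges. These count as cycles, and a loop contributes $2$ to the degree. Thus $\Gamma=\Gamma(G,H,A)$ is $2n$-regular.

Let $P$ be the operator of the simple random walk on $\ell^2(V\Gamma)$. The *spectral radius* is $\rho(\Gamma)=\|P\|$. Since $P$ has nonnegative entries, this is also the largest point of its spectrum. For $U\subseteq V\Gamma$, let $\partial U$ be the set of edges with exactly one end in $U$. Put
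$$\iota(\Gamma)=\inf_{0<|U|<\infty}\frac{|\partial U|}{2n|U|},\qquad \lambda_H=\limsup_{\ell\to\infty}\big|\{h\in H:|h|_A\le \ell\}\big|^{1/\ell}.$$
Clearly $\lambda_G\le2n$.

**Lemma 2.1.** *If $H$ is $k$-dense, then $\rho(\Gamma)\ge1-\iota(\Gamma)>k/2n$.*

*Proof.* For a finite nonempty set $U$ we have
$$\frac{\langle P1_U,1_U\rangle}{|U|}=1-\frac{|\partial U|}{2n|U|}.$$
This gives the first inequality. The right side exceeds $k/2n$ when $U$ is the vertex set of a subgraph with all degrees greater than $k$. □

**Lemma 2.2.** *If $H$ is not $k$-dense, then every finite graph $B$ that immerses in $\Gamma$ satisfies $e(B)\le k\,v(B)$.*

*Proof.* Suppose that $e(B)>k\,v(B)$. Deleting a vertex of degree at most $k$ preserves this inequality. Hence $B$ has a nonempty subgraph with all degrees greater than $k$. The image of this subgraph in $\Gamma$ has the same property. □

## 3. Triangular presentations

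By a *triangular presentation* we mean a finite presentation $G=\langle A\mid R\rangle$ in which each relator has the form $xyz$ with distinct $x,y,z\in A$. Let $X$ be its presentation complex.

The *link* $L$ of the vertex of $X$ has vertices $x^+$ and $x^-$ for each $x\in A$, namely the initial and terminal ends of the edge $x$. The edges of $L$ are the corners of the triangles. Thus the relator $xyz$ contributes edges $x^-y^+$, $y^-z^+$ and $z^-x^+$.

**Convention 3.1.** In Sections 3, 4 and 6 we fix a presentation and numbers $n,D,m,k$ as in Theorem 1.5. We make each triangle a Euclidean equilateral triangle with side $1$, so that each edge of $L$ has angular length $\pi/3$.

Sparseness implies that $L$ has girth at least $50$. By the link condition [5, II.5], the universal cover $\widetilde X$ is CAT(0). It also has a CAT($-1$) metric, given by hyperbolic triangles with angles $2\pi/7$. Hence $G$ is torsion-free and hyperbolic.

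**Lemma 3.2.** *We have $\lambda_G\ge 2n-D^2-1$. If $H$ is $k$-dense, then $\lambda_H\ge k-D^2-1$.*

*Proof.* Call an edge path *straight* if at each interior vertex its two edge ends are at combinatorial distance at least $3$ in $L$. Straight paths in $\widetilde X$ are local geodesics, and so geodesics. Therefore distinct straight paths with the same origin have labels representing distinct elements of $G$. A ball of radius $2$ in $L$ has at most $D^2+1$ vertices, which gives the first claim.

For the second claim we may assume $k>D^2+1$. Let $K\subseteq\Gamma(G,H,A)$ be a subgraph with vertices $Hg_1,\dots,Hg_p$ and all degrees greater than $k$. It contains at least $(k-D^2-1)^\ell$ straight paths of length $\ell$ starting at $Hg_1$. If $w$ is the label of such a path, then $g_1wg_i^{-1}\in H$ for some $i$. So $H$ has at least $(k-D^2-1)^\ell/p$ elements of length at most $\ell+2\max_i|g_i|_A$. □

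**Lemma 3.3.** *The Cayley graph of $G$ has spectral radius at most $\sqrt{2(D+1)/n}$.*

*Proof.* Fix a vertex $o$ of $\widetilde X$. Direct each edge towards its endpoint nearer to $o$ in the CAT(0) metric, breaking ties arbitrarily.

Suppose an edge is directed from $v$ to $u$. By the CAT(0) law of cosines, the angle at $v$ between $[v,u]$ and $[v,o]$ is less than $\pi/2$. Let $a$ be a vertex of the link of $v$ nearest to the direction of $[v,o]$. Then the direction of $[v,u]$ is at angular distance less than $\pi/2+\pi/6=2\pi/3$ from $a$, so it is $a$ or a neighbor of $a$. Hence at most $D+1$ edges leave $v$.

The adjacency operator is therefore $M+M^*$, where $M$ has nonnegative entries, row sums at most $D+1$ and column sums at most $2n$. Schur's test gives $\|M\|\le\sqrt{2n(D+1)}$, and the lemma follows. □

## 4. Completing an immersion

A *complex over $X$* is a 2-complex $Y$ with a combinatorial map $Y\to X$. Each triangle of $Y$ has three distinct sides, although its corners need not be at distinct vertices.

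We call $Y$ *immersed* if the map $\operatorname{Lk}_Y(v)\to L$ is injective for every vertex $v$. We then regard $\operatorname{Lk}_Y(v)$ as a subgraph of $L$. Each edge of an immersed complex lies in at most $D$ triangles.

A finite connected complex over $X$ can be *folded* to an immersed one. First apply Stallings folds [19] to the 1-skeleton. Then identify triangles with the same boundary and the same image in $X$. The quotient map is surjective and $\pi_1$-surjective.

**Definition 4.1** (Gap). Let $v$ be a vertex of an immersed complex $Y$. A *gap* of $Y$ at $v$ is an embedded path in $L$, with one or two edges, which meets $\operatorname{Lk}_Y(v)$ exactly in its two endpoints.

**Lemma 4.2.** *If a finite connected immersed complex $Y$ has no gaps, then $Y\to X$ is a local isometry. In this case $Y$ is aspherical, and $\pi_1Y$ embeds in $G$ as a quasiconvex subgroup.*

*Proof.* Consider a geodesic in $L$ of angular length less than $\pi$ between two points of $\operatorname{Lk}_Y(v)$. If it left $\operatorname{Lk}_Y(v)$, it would contain a gap. So the inclusion of links preserves distances truncated at $\pi$. Since small balls are Euclidean cones over links, $Y\to X$ is an isometric embedding near $v$. The same is clear near all other points.

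By [5, II.4.14], the map is $\pi_1$-injective and lifts to an isometric embedding $\widetilde Y\to\widetilde X$. Thus $\pi_1Y$ acts cocompactly on a convex subspace of $\widetilde X$, and so is quasiconvex. □

**Definition 4.3** (Spanning). Let $Y$ be a finite connected immersed complex, and let $S$ be a connected subgraph of its 1-skeleton with at least one edge. We say that $S$ *spans* $Y$ if one can pass from $S$ to $Y$ by a sequence of *steps* of the following kind. Given the current subcomplex $Z$, choose a vertex $v$ of $Z$ and a gap of $Z$ at $v$ that lies in $\operatorname{Lk}_Y(v)$. The edges of this gap are corners of triangles of $Y$. Add these closed triangles to $Z$.

The proof of the next statement is postponed to Section 6.

**Proposition 4.4.** *Let $S$ span $Y$. Suppose that $v(S)$, $e(S)$ and $b_1(Y)$ are at most $s$, and that every subgraph $B$ of the 1-skeleton of $Y$ satisfies $e(B)\le k\,v(B)$. Then:*

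1. *$Y$ has at most $(190+2300\,nD/m)\,s$ triangles;*
2. *either $\pi_1Y$ is cyclic or $\chi(Y)<0$.*

*Proof of Theorem 1.5.* Let $Y_0$ be the folded wedge of circles labeled by the given generators of $H$.

Suppose that $Y_i$ has been constructed and has a gap $p$ at a vertex $v$. If $p$ has one edge, attach to $Y_i$ a triangle with this corner at $v$, along the two existing edges and with a new third side. If $p$ has two edges, attach two triangles in the same way, with one new vertex and three new edges. Neither operation changes the fundamental group. Fold the result to obtain $Y_{i+1}$.

We obtain based, $\pi_1$-surjective maps $Y_i\to Y_{i+1}$ over $X$. So $b_1(Y_i)\le s$, and the image of $\pi_1Y_i$ in $G$ is $H$. Hence $Y_i\to X$ lifts to the cover of $X$ corresponding to $H$, and the 1-skeleton of $Y_i$ immerses in $\Gamma(G,H,A)$.

**Claim.** For each $t$, the image $S$ of $Y_0$ in $Y_t$ spans $Y_t$.

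Indeed, let $Z_i$ be the image of $Y_i$ in $Y_t$. Then $Z_{i+1}$ is the union of $Z_i$ and the triangles along a path $p\subseteq\operatorname{Lk}_{Y_t}(v)$, for some vertex $v$ of $Z_i$. This path has at most two edges, and its endpoints lie in $\operatorname{Lk}_{Z_i}(v)$. If $p$ has a middle vertex outside $\operatorname{Lk}_{Z_i}(v)$, then $p$ is a gap of $Z_i$. Otherwise each edge of $p$, taken in turn, is either already present or is itself a gap. So at most two steps lead from $Z_i$ to $Z_{i+1}$, and the Claim follows.

The graph $S$ has at most $s$ vertices and at most $s$ edges. By Lemma 2.2, Proposition 4.4 applies to every $Y_t$. Each edge of $Y_t$ lies in $S$ or in a triangle. So the $Y_t$ fall into finitely many isomorphism classes of based complexes over $X$.

Suppose that $Y_i\cong Y_j$ with $i<j$. The composition $Y_i\to Y_j\cong Y_i$ is a based self-map over $X$ of a connected immersed complex, so it is the identity. Then the gap used to construct $Y_{i+1}$ already lies in the corresponding link of $Y_i$, which is impossible.

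Hence the construction stops at a complex with no gaps. Lemma 4.2 and Proposition 4.4 complete the proof. □

## 5. Proof of the main result

We need the following properties of the random link, which are proved in Section 7.

**Proposition 5.1.** *Let $d\ge25$ and $\delta=d^{-1600}$. The presentation of $G(n,d)$ is triangular, and its link $L$ is $3d$-regular. With high probability:*

1. *$L$ is $\lfloor\delta n/2\rfloor$-sparse;*
2. *the second largest eigenvalue of the simple random walk on $L$ is at most $2/\sqrt d$.*

The next lemma is the spectral criterion of Żuk [21] and of Ballmann and Świątkowski [2]. We recall the argument in order to record the constant.

**Lemma 5.2.** *If part 2 of Proposition 5.1 holds, then $G=G(n,d)$ has property (T), and $\rho(\Gamma(G,H,A))\le 2/(\sqrt d-2)$ for every subgroup $H$ of infinite index.*

*Proof.* Put $\mu=2/\sqrt d<1/2$. Let $\pi$ be a unitary representation of $G$, and let
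$$P=\frac1{2n}\sum_{x\in A}\big(\pi(x)+\pi(x^{-1})\big).$$
Given a vector $f$, define a function $\phi$ on the vertices of $L$ by $\phi(x^\pm)=\pi(x^{\pm1})f$. Its mean is $Pf$.

For the corner $x^-y^+$ of a relator $xyz$ we have $\langle\phi(y^+),\phi(x^-)\rangle=\langle\pi(z^{-1})f,f\rangle$, and similarly for the other two corners. Every generator occurs $3d$ times in the relators. So the average of the real parts of these products over all edges of $L$ is $\langle Pf,f\rangle$. The eigenvalue bound for $L$ now gives
$$\langle Pf,f\rangle\le(1-\mu)\|Pf\|^2+\mu\|f\|^2 .$$

Thus every point $t$ of the spectrum of $P$ satisfies $t\le(1-\mu)t^2+\mu$. That is, $t=1$ or $t\le\mu/(1-\mu)<1$. This gives property (T). If $H$ has infinite index, then $\ell^2(H\backslash G)$ has no nonzero invariant vector, so $1$ is not in the spectrum. □

*Proof of Theorem 1.2.* Assume the conclusions of Proposition 5.1. Put $D=3d$, $m=\lfloor\delta n/2\rfloor$ and $k=m/(1000D)$. Then $k/n\to\delta/(6000d)$, whereas $2\eta=2\delta/d^5<\delta/(6000d)$. So for large $n$ we have $m\ge1000$ and
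$$k-D^2-1>2\eta n .$$

By Section 3 and Lemma 5.2, $G$ is torsion-free and hyperbolic and has property (T). By Lemma 3.2 it has exponential growth, so it is non-elementary. By Lemma 3.3 its spectral radius is at most $\sqrt{8d/n}$.

Suppose that $H$ is $k$-dense. Lemma 2.1 gives $\rho\ge1-\iota>\eta$, and Lemma 3.2 gives $\lambda_H>2\eta n\ge\eta\lambda_G$. Therefore a subgroup satisfying one of the three conditions of the theorem is not $k$-dense, and Theorem 1.5 applies to it. □

*Proof of Corollary 1.3.* A non-quasiconvex subgroup has infinite index. The two inequalities follow from Theorem 1.2 and Lemma 5.2. The last statement holds because $\sqrt{8d/n}\le\eta$ for large $n$. □

*Proof of Corollary 1.4.* We keep the notation of the proof of Theorem 1.2. Let $H$ be a nontrivial finitely generated subgroup which is not $k$-dense. By Theorem 1.5 it is quasiconvex and has a finite 2-dimensional classifying space with $\chi\le0$. So it has infinite abelianization.

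Hence each subgroup $H$ in the statement is $k$-dense. It therefore has $\lambda_H>2\eta n$, and in particular is non-elementary for large $n$.

In a visual metric with parameter $a$ we have $\dim\partial G=\log_a\lambda_G$ by Coornaert [7]. The conical limit set of $H$ has dimension $\log_a\lambda_H$ by Paulin [18]. Thus
$$\frac{\dim\Lambda H}{\dim\partial G}\ \ge\ \frac{\log(2\eta n)}{\log 2n}\ =\ 1-\frac{1605\log d}{\log 2n}.$$
□

## 6. Counting triangles

We now prove Proposition 4.4. Fix $S$, $Y$ and $s$ as in its statement, together with a sequence of steps from $S$ to $Y$. We first record three properties of the steps.

* The triangles added at a step are new, since their corners in the gap are not in the current link.
* A step whose gap has two edges adds two distinct triangles. Indeed, the two corners share an edge end, and different corners of a single triangle never do. We call the edge of $Y$ with this end the *middle edge* of the step.
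* Every edge of an intermediate complex $Z$ lies in $S$ or in a triangle of $Z$.

Call a corner of a triangle *central* if it is an edge of the gap at the step which adds that triangle. Call the remaining corners *foreign*.

**Lemma 6.1.**

1. *To each vertex $u\notin S$ one can assign two triangles containing $u$, so that no triangle is assigned twice. These two triangles share an edge incident to $u$.*
2. *Suppose that a side $e$ of a triangle $T$ is not in $S$ and lies in no other triangle of $Y$. Then the corner of $T$ opposite to $e$ is central.*

*Proof.* (1) The only vertex that a step can add is the far endpoint of its middle edge. Assign to that vertex the two triangles of the step.

(2) Consider a side of $T$ adjacent to the central corner. It was either present before $T$ was added, or it is the middle edge of that step. In both cases it lies in $S$ or in a second triangle. So $e$ is the remaining side. □

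Call a vertex of $Y$ *heavy* if its link has more than $m$ edges, and *light* otherwise. We use the same words for corners and edge ends at such vertices. Let $W$ be the set of heavy vertices.

**Definition 6.2** (Idle triangle). A triangle of $Y$ is *idle* if it has exactly one heavy corner, and the side opposite to that corner is not in $S$ and lies in no other triangle. Let $F$ be the number of triangles that are not idle.

We bound $|W|$ in terms of $F$, and then $F$ in terms of $|W|$.

**Lemma 6.3.** *We have $m|W|\le12F+8s$.*

*Proof.* Let $w\in W$. Let $f_w$ be the number of foreign corners at $w$, and let $s_w$ be the number of ends of edges of $S$ at $w$. We show that
$$f_w+s_w\ge m/4 .$$
We may assume that $f_w\le m$.

Let $B_0\subseteq\operatorname{Lk}_Y(w)$ consist of these $s_w$ vertices together with all the foreign corners at $w$ and their endpoints. Then $e(B_0)=f_w$ and $e(B_0)-v(B_0)\ge-f_w-s_w$.

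Add to $B_0$ the gaps used at $w$, in their order. This gives graphs $B_0\subset B_1\subset\cdots$, ending with $\operatorname{Lk}_Y(w)$. Just before a gap is added, the current graph contains the link of $w$ in the current complex. Hence it contains the endpoints of the gap. It does not contain the edges of the gap, which are central corners of new triangles.

So each addition increases $e$ by at most $2$ and increases $e-v$ by at least $1$. Therefore
$$e(B_j)\le f_w+2\big(e(B_j)-v(B_j)+f_w+s_w\big)\le 3(f_w+s_w)+2b_1(B_j).$$
Take the last $j$ with $e(B_j)\le m$. Since $w$ is heavy, $e(B_j)\ge m-1$. Sparseness gives $m-1\le3(f_w+s_w)+m/25$, and so $f_w+s_w\ge m/4$.

By part 2 of Lemma 6.1, the heavy corner of an idle triangle is central. Hence $\sum_{w\in W}f_w\le3F$. Also $\sum_{w\in W} s_w\le2s$. Summing over $W$ proves the lemma. □

**Lemma 6.4.** *Let $E_2$ be the number of edges with two heavy ends. Then*
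$$F\le28|W|+56s+30DE_2 .$$

*Proof.* Collapse each idle triangle from the side opposite to its heavy corner. This gives a subcomplex $Y'$ with the same vertices as $Y$, with $F$ triangles, and with
$$\chi(Y')=\chi(Y)\ge1-b_1(Y)\ge-s .$$
Only edges with two light ends have been removed. Every vertex of $Y'$ has a nonempty link, by part 1 of Lemma 6.1 and because $S\subseteq Y'$.

Let $V_0$ be the number of light vertices. Let $E_i$ be the number of edges of $Y'$ with $i$ heavy ends, and let $F_i$ be the number of triangles of $Y'$ with $i$ heavy corners. We establish three inequalities.

First, the link $B$ of a light vertex in $Y'$ satisfies $v(B)-e(B)\ge1-b_1(B)\ge1-e(B)/50$. Summing over the light vertices, we get
$$2E_0+E_1-3F_0-2F_1-F_2\ \ge\ V_0-\tfrac{3}{50}F. \tag{1}$$

Second, consider a light vertex $u\notin S$. If $u$ has a heavy neighbor, then it is the light end of an edge counted by $E_1$. Otherwise both triangles assigned to $u$ in Lemma 6.1 are counted by $F_0$. Hence
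$$V_0-E_1\ \le\ s+\tfrac12F_0. \tag{2}$$

Third, consider an edge $e$ of $Y'$ with two light ends which is not in $S$. Suppose that $e$ lies in no triangle counted by $F_0$. Then each triangle of $Y$ containing $e$ has exactly one heavy corner, and this corner is opposite to $e$. Since $e$ was not removed, there are at least two such triangles, and none of them is idle. Hence
$$E_0\ \le\ s+3F_0+\tfrac12F_1. \tag{3}$$

From (1) and (3) we obtain
$$V_0-E_1\le2s+3F_0-F_1+\tfrac3{50}F .$$
Adding $1/7$ of this inequality to $6/7$ of (2) gives
$$V_0-E_1\ \le\ \tfrac87s+\tfrac67F_0-\tfrac17F_1+\tfrac3{350}F. \tag{4}$$

Now $\chi(Y')\le V_0+|W|-E_0-E_1+F$. We eliminate $E_0$ by means of (1), and then apply (4):
$$\begin{aligned}
-s\le\chi(Y')&\le|W|+\tfrac12(V_0-E_1)-\tfrac12F_0+\tfrac12F_2+F_3+\tfrac3{100}F\\
&\le|W|+\tfrac47s-\tfrac1{14}(F_0+F_1)+\tfrac12F_2+F_3+\tfrac{24}{700}F\\
&\le|W|+s-\tfrac1{28}F+\tfrac{15}{14}(F_2+F_3).
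\end{aligned}$$
A triangle with at least two heavy corners has a side with two heavy ends. So $F_2+F_3\le DE_2$, and the lemma follows. □

*Proof of Proposition 4.4.* (1) Apply the hypothesis to the subgraph induced on $W$. This gives $DE_2\le Dk|W|=m|W|/1000$. Since $m\ge1000$, Lemma 6.4 yields
$$F\le0.058\,m|W|+56s .$$
By Lemma 6.3 we have $m|W|\le0.696\,m|W|+680s$. Hence $m|W|\le2300s$ and $F\le190s$.

The link $L$ has at most $nD$ edges, and every idle triangle has a heavy corner. So there are at most $nD|W|\le2300\,nDs/m$ idle triangles. This proves part 1.

(2) Collapse triangles from free sides for as long as possible. Let $C$ be a component of the union of the remaining closed triangles, with $V_C$ vertices, $E_C$ edges and $F_C$ triangles. For an edge $e$ of $C$, let $t(e)\ge2$ be the number of triangles of $C$ containing it.

Every link in $C$ contains a cycle, so $V_C\le3F_C/50$. Define heavy and light vertices of $C$ using links in $C$. There are at most $3F_C/m$ heavy vertices, and so at most $3kF_C/m$ edges with two heavy ends. The sum of $t(e)-2$ over these edges is at most $3DkF_C/m=3F_C/1000$.

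If $B$ is the link of a light vertex of $C$, then
$$\sum_{x\in VB}(\deg x-2)=2\big(e(B)-v(B)\big)\le e(B)/25 .$$
So the sum of $t(e)-2$ over all the other edges is at most $3F_C/25$. Therefore
$$3F_C-2E_C=\sum_e\big(t(e)-2\big)\le0.123\,F_C .$$
Thus $E_C\ge1.43\,F_C$, and $\chi(C)\le(0.06-0.43)F_C<0$.

Contracting each such component to a point leaves a connected graph $\Theta$, and
$$\chi(Y)=\chi(\Theta)+\sum_C\big(\chi(C)-1\big).$$
If there is at least one component, then $\chi(Y)<0$. Otherwise $Y$ is homotopy equivalent to a graph, and the statement is clear. □

## 7. The link of a random presentation

It remains to prove Proposition 5.1. In the next two lemmas the $2d$ permutations are independent and uniform, with no condition on the girth.

In this unconditioned model, the numbers of cycles in $\Sigma$ of lengths $1,\dots,199$ converge jointly to independent Poisson variables [10]. So the probability that $\Sigma$ has girth at least $200$ tends to a positive limit. Consequently, an event whose probability tends to $1$ in the unconditioned model holds with high probability in the sense of Definition 1.1.

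The first lemma is the standard first moment estimate for small sets in random graphs; compare [12].

**Lemma 7.1.** *With probability tending to $1$, every subgraph $B$ of $\Sigma$ with $v(B)\le\delta n$ satisfies $e(B)\le(1+\frac1{400})\,v(B)$.*

*Proof.* Let $1\le t\le\delta n$ and $\ell=\lceil(1+\frac1{400})t\rceil$. Fix a set $U$ of $t$ vertices, and fix $\ell$ of the $2dt$ edges starting in $U$. The probability that all these edges end in $U$ is at most $(t/n)^\ell$. So the probability that some set of $t$ vertices contains at least $\ell$ edges is at most
$$\binom nt\binom{2dt}{\ell}\Big(\frac tn\Big)^{\ell}\le\Big(\frac{\mathrm en}{t}\Big)^t\Big(\frac{2\mathrm edt}{n}\Big)^{\ell}\le\Big(81d^2\Big(\frac tn\Big)^{1/400}\Big)^t .$$
Since $\delta^{1/400}=d^{-4}$, the last expression is at most $2^{-t}$. For each fixed $t$ it tends to $0$ as $n\to\infty$. By dominated convergence, the sum over $t$ tends to $0$. □

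The second lemma is a version of Friedman's theorem [11]. It follows from the strong convergence theorem of Bordenave and Collins [4]. We also use the fact that the sum of the generators of a free group of rank $d$ has norm $2\sqrt{d-1}$ in the regular representation [1].

**Lemma 7.2.** [4, 1] *With probability tending to $1$, a sum of $d$ independent uniform $n\times n$ permutation matrices has norm at most $2\sqrt d$ on the orthogonal complement of the constant vectors.*

*Proof of Proposition 5.1.* The graph $\Sigma$ has no loops or multiple edges. So $i$, $\sigma_j(i)$ and $\tau_j(i)$ are distinct, and the presentation is triangular.

The link $L$ is the union of the $3d$ perfect matchings $\{x_i^-x_{\alpha(i)}^+:1\le i\le n\}$, where $\alpha$ runs over the three families
$$(\sigma_j)_{j\le d},\qquad(\tau_j\sigma_j^{-1})_{j\le d},\qquad(\tau_j^{-1})_{j\le d}.$$
In the unconditioned model, each family consists of $d$ independent uniform permutations. By Lemma 7.2, with high probability the bipartite adjacency matrix of $L$ has norm at most $6\sqrt d$ on the orthogonal complement of the constants. Dividing by $3d$ gives part 2.

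For part 1, define a map $\psi:L\to\Sigma$ as follows. Send $x_i^\pm$ to $i$. Send the edges of the first and third families to the corresponding edges of $\Sigma$. Subdivide the edge $x_{\sigma_j(i)}^-x_{\tau_j(i)}^+$ of the second family, and send it to the path through $\sigma_j(i)$, $i$, $\tau_j(i)$. For each $j$, the edge ends of $\Sigma$ that are used are:

* at $x_i^-$, the outgoing $\sigma_j$, the incoming $\sigma_j$ and the incoming $\tau_j$;
* at $x_i^+$, the incoming $\sigma_j$, the incoming $\tau_j$ and the outgoing $\tau_j$;
* at a subdivision vertex with index $j$, the outgoing $\sigma_j$ and the outgoing $\tau_j$.

Thus $\psi$ is an immersion. It follows that $L$ has girth at least $100$.

Assume the conclusion of Lemma 7.1, and let $B\subseteq L$ have at most $\delta n/2$ edges. We must show that $b_1(B)\le e(B)/50$. We may treat each component separately, discard trees and prune leaves. So we may assume that $B$ is connected and has all degrees at least $2$. Then $e(B)\ge100$.

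The graph $B'=\psi(B)$ also has all degrees at least $2$. Hence
$$v(B')\le e(B')\le2e(B)\le\delta n .$$
Each vertex of $B'$ is the image of at most two vertices of the unsubdivided graph $B$, and their degrees do not exceed its own. Summing $\deg-2$ over the vertices gives
$$e(B)-v(B)\le2\big(e(B')-v(B')\big)\le\frac{v(B')}{200}\le\frac{e(B)}{100}.$$
Therefore $b_1(B)=e(B)-v(B)+1\le e(B)/50$. This proves Proposition 5.1 and completes the proof of Theorem 1.2. □
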